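# Collective periodicity in the delayed integrate-and-fire model with strong inhibition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nonlinear noisy leaky integrate-and-fire equation has a stable periodic solution for every positive synaptic delay, provided that inhibition is strong enough. The proof treats the synaptic input as a dissipative mean field, which moves the threshold of a nearly Gaussian process.

## 1. Introduction

A large population of inhibitory neurons can oscillate regularly while each neuron fires rarely and at random. Brunel and Hakim [1] explained this by a formal bifurcation analysis of the mean-field equation

$$
\begin{aligned}
&\partial_t p+\partial_v\big[(-v+bN(t-d))\,p\big]-\partial_v^2p=N(t)\,\delta_{V_R},\qquad v<V_F,\\
&p_t(V_F)=0,\qquad N(t)=-\partial_vp_t(V_F),
\end{aligned}\tag{1.1}
$$

now called the delayed NNLIF model. Here $p_t$ is the probability density of the membrane potential and $N$ is the firing rate. The parameters are the reset and threshold potentials $V_R<V_F$, the delay $d>0$ and the connectivity $b<0$. Any constant noise intensity can be scaled to one.

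The equation has a unique stationary solution [4], and its solutions are global [5]. They converge to equilibrium when the coupling is weak [5], and linear stability criteria are given in [3]. Periodic solutions appear in simulations, but proving that they exist has remained an open problem; see the survey [6].

The closest result is due to Ikeda, Roux, Salort and Smets [11]. They formally replace $p_t$ by a Gaussian wave, prove that the delay equation for its center has periodic solutions, and study these as $b\to-\infty$. For large delays, [2] relates (1.1) to a recursion with a 2-cycle. Periodic solutions are known for other neuron models, in which firing occurs at a rate and there is no hard threshold [8, 14]. To our knowledge, none has been constructed for (1.1).

The purpose of this paper is to construct one and prove that it is stable. Our setting resembles that of Collet, Dai Pra and Formentin [7], which builds on [9]. They let the interaction field obey $d\mu=-\alpha\mu\,dt-\theta\,dm$, so that it is driven by the increments of a population average $m$ and dissipated in time. They then study the resulting oscillations through a Gaussian approximation.

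Equation (1.1) has the same structure: $m$ is the delayed mean number of spikes, and the dissipation is the membrane leak. In [7] the Gaussian approximation is justified on bounded time intervals. Here the dissipation erases the non-Gaussian part of the law once per cycle, which gives control for all times. The results have the following features.

- A periodic solution exists for every $d>0$ once $|b|$ is large. The delay may even vanish as fast as a multiple of $\log\log|b|/\log|b|$.
- It is a Gaussian wave up to a small error, as predicted in [11]. Only a vanishing fraction of the neurons fires in each cycle.
- It attracts every solution whose activity does not eventually stay below a polylogarithmic multiple of $1/|b|$.

We remark that contracting return maps are a classical tool for scalar delay equations with strong feedback; see [15].

Section 2 treats one neuron with a prescribed input, and Section 3 introduces the feedback. The results are stated in Section 4 and proved in Section 5. The estimates for a single neuron are proved in the Appendix.

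## 2. Neurons driven by a dissipative field

### 2.1. Reference model

Put $\Delta=V_F-V_R$. An *input* is a locally integrable function $J\ge0$ on $[0,\infty)$. Given $V_0<V_F$ and an independent Brownian motion $W$, let

$$
V_t=V_0-\int_0^t(V_s+J(s))\,ds+\sqrt2\,W_t-\Delta\,n_{[0,t]}.\tag{2.1}
$$

Here $n_I$ counts the *spikes* in $I$, that is, the times $\tau_j\in I$ at which $V_{\tau_j-}=V_F$. The equation is solved from one spike to the next, so $V$ is a measurable function of $V_0$ and of the path $\sqrt2W-\int J$. We write $M(t)=\mathbb E\,n_{[0,t]}$ and $N=M'$; this density exists by Proposition 2.

### 2.2. Introducing the field

Choose $y(0)\ge0$ and set

$$
y'=-y+J,\qquad X=V+y,\qquad z=V_F+y.\tag{2.2}
$$

Between spikes, $dX=-X\,dt+\sqrt2\,dW$. When $X$ reaches the moving threshold $z(t)$, it jumps down by $\Delta$. The choice of $y(0)$ affects neither $V$ nor $N$. We often use that *$e^ty(t)$ is nondecreasing*.

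Let $q_t$ be the law of $X_t$ and $\gamma$ the standard Gaussian density. Let $P_u$ be the Ornstein–Uhlenbeck semigroup. Its kernel $G_u(x,\cdot)$ is Gaussian with mean $e^{-u}x$ and variance $\sigma_u^2=1-e^{-2u}$. With $H_u(z)=G_u(z-\Delta,\cdot)-G_u(z,\cdot)$, Itô's formula applied to $P_{t-r}\psi(X_r)$ gives

$$
q_t=q_sP_{t-s}+\int_s^tH_{t-r}(z(r))\,dM(r).\tag{2.3}
$$

For a signed measure $\nu$, put $\|\nu\|=\int e^{|x|}|\nu|(dx)$ and $\|\nu\|_*=\|\nu\|+\|\nu'\|$. Differentiating the Gaussian kernel gives

$$
\|H_u(z)\|\le Ce^{e^{-u}|z|},\qquad \|H_u(z)\|_*+\|\partial_zH_u(z)\|\le C(1+u^{-1/2})e^{e^{-u}|z|}.\tag{2.4}
$$

For $u\ge1$ it also gives $\|\partial_xG_u(x,\cdot)\|_*\le Ce^{-u}e^{|x|/e}$. Hence, if $u\geq 1$, $\nu(\mathbb R)=0$, $|\psi(x)|\le e^{|x|}$ and $\chi=P_u\psi-P_u\psi(0)$, then

$$
\|\nu P_u\|_*\le Ce^{-u}\|\nu\|,\qquad |\chi(x)|+|\chi'(x)|\le Ce^{-u}e^{|x|/2}.\tag{2.5}
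$$

### 2.3. Estimates that are uniform in the input

The constants in this subsection do not depend on the input or on the initial condition. A subscript $x$ means that $X_0=x$.

**Proposition 1.** *For each $c>0$ we have $\mathbb Ee^{cn_I}\le C_c$ whenever $|I|\le1$. Moreover $\mathbb E_xe^{|X_t|}\le Ce^{e^{-t}|x|}$, and so $\|q_t\|\le C\|q_0\|^{e^{-t}}$.*

**Proposition 2.** *$M$ is absolutely continuous. For almost every $t\ge1$ and all $1\le\lambda\le e^t$,*

$$
N_x(t)\le C\lambda^2e^{|x|}\exp\big(\lambda^2/2-\lambda z(t)\big).
$$

Now consider two inputs $J^0,J^1$ with the same $y(0)$, and let $D(t)=\|J^1-J^0\|_{L^2[0,t]}<\infty$. For $\theta\in[0,1]$, a subscript $\theta$ refers to the input $(1-\theta)J^0+\theta J^1$.

**Proposition 3.**

*(a) Fix the initial law. If $F$ is a square integrable function of the path up to time $t$, then $|\partial_\theta\mathbb E_\theta F|\le(\mathbb E_\theta F^2)^{1/2}D(t)$.*

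*(b) Let $I\subset[1,t]$ be an interval on which $N_{x,\theta}\le e^{|x|}\bar N$ for all $x$ and $\theta$, where $\bar N\le1$. Let $N^i$ be the firing rate for the input $J^i$ and the initial law $\nu^i$ of $X_0$. For every $k\ge2$,*

$$
\|N^1-N^0\|_{L^2(I)}\le C\|\nu^0\|\sqrt{k(1+|I|)}\;\bar N^{1-1/k}\big(\|\nu^1-\nu^0\|+D(t)\big).
$$

## 3. A model of inhibitory behavior

Put $\beta=-b>0$ and close the loop by requiring $J(t)=\beta N(t-d)$. The field then satisfies

$$
dy(t)=-y(t)\,dt+\beta\,dM(t-d),\tag{3.1}
$$

which is a delayed version of the field equation in [7].

An *initial condition* consists of a law $p_0$ on $(-\infty,V_F)$ with $\int e^{|v|}p_0(dv)<\infty$, together with an integrable history $N\ge0$ on $[-d,0]$. Solving (2.1) on successive intervals of length $d$ determines the process for all times. By a *solution* we mean the pair $(p,N)$, where $p_t$ is the law of $V_t$.

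This is the usual probabilistic form of (1.1); compare [10]. In Section 6.4 we check that a periodic solution in this sense is a classical solution of (1.1).

## 4. Main results

Fix $V_R<V_F$ and $\bar d>0$. From now on, the constants $c,C$ and those in $O(\cdot)$ depend only on these three numbers. We assume that

$$
400\,\frac{\log\log\beta}{\log\beta}\le d\le\bar d.\tag{4.1}
$$

### 4.1. Stationary solutions

The stationary rate $N_\infty$ is at most $2\sqrt{2\log\beta}/\beta$ for large $\beta$. Indeed, the stationary field is $y=\beta N_\infty$. If $y>2\sqrt{2\log\beta}$, then Propositions 1 and 2 with $\lambda=\sqrt{2\log\beta}$ give $N_\infty\le\beta^{-2}$, a contradiction.

### 4.2. Periodic solutions

The activity on the periodic orbit is much higher. Its size is

$$
\rho=\exp\Big\{-\tfrac12\Big[e^{-d}\sqrt{2\log\beta}+(1-e^{-d})V_F\Big]^2\Big\}.
$$

**Theorem 4.** *There is $\beta_0$ such that, for $\beta\ge\beta_0$ and $d$ as in (4.1), equation (1.1) has a non-constant periodic classical solution $(p^*,N^*)$ with the following properties.*

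*(a) Its minimal period is $T^*=\log(\beta\rho)+O(\log\log\beta)$.*

*(b) Both $\max N^*$ and $\int_0^{T^*}N^*dt$ equal $\rho\,(\log\beta)^{O(1)}$.*

*(c) If $y^*$ is the periodic solution of (3.1), then*

$$
\sup_t\|p^*_t-\gamma(\cdot+y^*(t))\|_{L^1}\le C\max N^*.
$$

For fixed $d$ this gives $T^*\sim(1-e^{-2d})\log\beta$. Each neuron fires on average $\beta^{-e^{-2d}+o(1)}$ times per cycle.

### 4.3. Attraction

We say that a solution *locks to the orbit*, with phase $\varphi$ and constant $K$, if for all $t\ge0$

$$
\|p_t-p^*_{t-\varphi}\|_{TV}+\|N-N^*(\cdot-\varphi)\|_{L^2[t,t+1]}\le Ke^{-t/2}.\tag{4.2}
$$

**Theorem 5.** *In the setting of Theorem 4, the following hold.*

*(a) Every solution with $\limsup_{t\to\infty}\int_t^{t+1}N\,ds>(\log\beta)^9/\beta$ satisfies (4.2) for all large $t$, for some $\varphi$ and $K$. In particular, up to time shifts, $(p^*,N^*)$ is the only periodic solution whose activity exceeds this level.*

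*(b) Fix $d\le\bar d$ and any initial condition. For all sufficiently large $\beta$, the corresponding solution satisfies (4.2) for all large $t$, for some $\varphi$ and $K$.*

*(c) The orbit is stable. For a suitable choice of the time origin of $p^*$, there is $C_\beta$, depending also on $\beta$ and $d$, such that if*

$$
\delta=\int e^{|v|}|p_0-p_0^*|(dv)+\|N-N^*\|_{L^2[-d,1]}\le1/C_\beta,
$$

*then the solution locks to the orbit with $|\varphi|+K\le C_\beta\delta$.*

We do not treat moderate values of $\beta$, and we do not exclude other periodic solutions of low activity. Heuristically, the Gaussian delay equation becomes unstable at $d$ of order $1/\log\beta$. This suggests that the lower bound in (4.1) is optimal up to a factor of order $\log\log\beta$.

## 5. Proofs

We first describe the cycle, which has three phases.

- *Descent.* The field decays freely, $X$ is close to equilibrium, and spikes are too rare to matter.
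- *Burst.* When the threshold reaches about $\sqrt{2\log\beta}$, spikes become significant. Their effect arrives a time $d$ later, and by then the threshold has dropped further. The field therefore receives a large kick, of size $B\approx\beta\rho$.
- *Silence.* The field needs a time of about $\log B$ to dissipate the kick. Meanwhile the law of $X$ contracts towards $\gamma$ by a factor of about $1/B$.

All other losses will be powers of $\log\beta$, so the contraction dominates. Two solutions complete a cycle at slightly different times. We handle this by also comparing each solution with its own time shifts.

### 5.1. Scales

Throughout, $\beta$ is large. Set

$$
\Lambda=\log\beta,\qquad R=\Lambda^2,\qquad \zeta(t)=V_F+Re^{-t},\qquad g(t)=e^{-\zeta(t)^2/2}.
$$

Define $t_-<t_+$ by $\zeta(t_\pm)>0$ and $\beta g(t_\pm)=\Lambda^{\pm10}$. Put $t_1=t_++d$ and $B=\beta g(t_1)$.

Then $\zeta(t_\pm)=\sqrt{2\Lambda\mp20\log\Lambda}$. On $[t_-,t_1]$, $\zeta$ is of order $\Lambda^{1/2}$ and $e^{-t}$ is of order $\Lambda^{-3/2}$. The derivative $(\log g)'=\zeta(\zeta-V_F)$ decreases on $[t_-,t_1]$ and is at least $\Lambda$ on $[t_-,t_++\frac14]$. With (4.1), this gives

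$$
t_+\le t_-+d,\qquad g(t_-+d)\ge\Lambda^{-20}g(t_1),\qquad \Lambda^{400}\le B\le\beta,\qquad B=\beta\rho\,\Lambda^{O(1)}.\tag{5.1}
$$

Proposition 2 yields two bounds, valid for any input:

$$
N_x(t)\le C\Lambda e^{|x|}g(s)\qquad\text{if } y(0)\ge R-1,\quad 1\le t\le s,\quad s\in[t_-,t_1];\tag{5.2}
$$

$$
N_x(t)\le e^{|x|}\beta^{-R/10}\qquad\text{if } t\ge\log\Lambda,\quad y(t)\ge R/9.\tag{5.3}
$$

For (5.3), take $\lambda=\Lambda$. For (5.2), take $\lambda=\min(\zeta(s),e^t)$ and use $z(t)\ge\zeta(t)-e^{-t}$. If $\lambda=\zeta(s)$, then $\lambda z(t)\ge\lambda^2-1$. Otherwise $\lambda z(t)\ge R-C\Lambda^{1/2}$, which gives a smaller bound.

We call a solution, with a given choice of $y$, *quiet at time $s$* if

$$
|y(s)-R|\le1,\qquad \|q_s\|\le\|\gamma\|+1,\qquad \|J\|_{L^2[s,s+1+d]}\le1.
$$

### 5.2. The silent phase

**Lemma 6.** *Suppose that $\|q_0\|\le\beta$ and that $\Lambda^7\le y(t_0)\le\beta^3$ for some $t_0\ge\log\Lambda$. Let $T$ be the first time after $t_0$ at which $y=R$. Then $5\log\Lambda\le T-t_0\le4\Lambda$, and $N\le\beta^{1-R/10}$ on $[t_0,T+2]$. For $|s-T|\le1/(2R)$,*

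$$
|y(s)-R|\le2R|s-T|,\qquad \|q_s-\gamma\|_*+\|J\|_{L^2[s,s+1+d]}\le Ce^{-(T-t_0)}+\beta^{-R/15}.
$$

*In particular, the solution is quiet at these times.*

*Proof.* Since $e^ty$ is nondecreasing, we have $T-t_0\ge5\log\Lambda$ and $y\ge Re^{-2}$ on $[t_0,T+2]$. The bound on $N$ follows from (5.3). Hence $J\le\beta^{2-R/10}$ on $[t_0+d,T+2+d]$, and on this interval

$$
-y\le y'\le-y+1.\tag{5.4}
$$

Proposition 1 gives $y(t_0+d)\le2\beta^3$, so $T-t_0\le4\Lambda$. Inequality (5.4) also gives the bound on $|y(s)-R|$.

Next, $\|q_{t_0}\|\le C\beta^{1/\Lambda}= Ce$. Apply (2.3) from time $t_0$. By (2.5), the first term is within $Ce^{-(T-t_0)}$ of $\gamma$ in the norm $\|\cdot\|_*$. In the integral we have $e^{-(s-r)}y(r)\le y(s)\le3R$. By (2.4), its norm is at most $C\Lambda e^{3R}\beta^{1-R/10}$. The stated bound follows because $e^{3R}=\beta^{3R/\Lambda}$. $\square$

### 5.3. One cycle

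Put $\varepsilon=\Lambda^{38}/B$.

**Lemma 7.** *If a solution is quiet at time $0$, then Lemma 6 applies with $t_0=t_1$. The resulting return time $T$ satisfies*

$$
\log B-25\log\Lambda\le T-t_1\le\log B+C.\tag{5.5}
$$

*For $|s-T|\le1/(2R)$ we have $\|q_s-\gamma\|_*+\|J\|_{L^2[s,s+1+d]}\le\varepsilon/2$.*

*Proof.* By (5.2), $J\le C\Lambda^{-9}$ on $[1+d,t_-+d]$. Thus $y(t)\le(R+C)e^{-t}+C\Lambda^{-9}$ for $t\le t_-+d$. In particular, $z\le\zeta+C/\Lambda$ on $[t_-,t_-+d]$.

Consider the Ornstein–Uhlenbeck process without resets that has the same initial value and noise as $X$. If it exceeds $z(t)$ at time $t$, then $X$ has spiked by time $t$. Its value at time $t$ is $e^{-t}X_0+\sigma_tZ$, with $Z$ standard Gaussian, and $X_0\ge-C$ with probability at least $1/2$. Therefore, for $t\in[t_-,t_-+d]$,

$$
M(t)\ge\tfrac12\,\mathbb P\big(Z>\zeta(t)+C/\Lambda\big)\ge c\Lambda^{-1/2}g(t).\tag{5.6}
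$$

By (3.1), $y(t+d)\ge\beta e^{-t}M(t)\ge c\Lambda^{-2}\beta g(t)$. Taking $t=t_+$ and $t=t_-+d$, we get

$$
y(t_1)\ge c\Lambda^8,\qquad y(t_-+2d)\ge c\Lambda^{-22}B.
$$

On the other hand, (5.2) gives $J\le C\Lambda B$ on $[1+d,t_1+d]$. So $y\le\Lambda^2B$ up to time $t_1+d$, and Lemma 6 applies.

Note that $t_1\le t_-+2d\le t_1+d<T$. The lower bound in (5.5) now follows from the monotonicity of $e^ty$, and the upper bound from (5.4). The last claim follows from (5.5) and Lemma 6. $\square$

### 5.4. Comparing two cycles

Given two solutions, define the distance between the first at time $s$ and the second at time $s'$ by

$$
\operatorname{dist}(s,s')=\|q^0_s-q^1_{s'}\|+\|J^0(s+\cdot)-J^1(s'+\cdot)\|_{L^2[0,1+d]}.
$$

This distance does not include the difference of the fields.

**Lemma 8.** *Let two solutions be quiet at time $0$, with return times $T^0,T^1$. Put $h=y^1(0)-y^0(0)$, and assume that $h=0$ or $\|q_0^1-\gamma\|_*\le1$. Let $\delta=\operatorname{dist}(0,0)+|h|$ and $T_*=\min(T^0,T^1)$. Then*

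*(i) $\|J^1-J^0\|_{L^2[0,T_*+2+d]}\le\beta^2\delta$;*

*(ii) $|T^1-T^0|\le\Lambda^{41}\delta$;*

*(iii) $\operatorname{dist}(t,t)\le\varepsilon\delta$ whenever $|t-T^0|\le1$ and $|t-T^1|\le1$.*

*Proof.* We use Proposition 3 with the common initial field $y^0(0)$. Thus $\nu^0=q_0^0$, and $\nu^1$ is the translate of $q_0^1$ by $-h$. Our assumption gives $\|\nu^1-\nu^0\|\le C\delta$. The interpolating fields are

$$
y_\theta=(1-\theta)y^0+\theta\,(y^1-he^{-t}).
$$

They satisfy $y_\theta(0)\ge R-1$, and $y_\theta\ge R/9$ on $[t_1,T_*+2]$. Hence (5.2) and (5.3) hold along the whole interpolation.

**Inputs.** Apply Proposition 3(b) on $[1,s]$, with $k=\Lambda$ and $\bar N=C\Lambda g(s)$. Since $\bar N\ge\beta^{-2}$, we have $\bar N^{-1/k}\le e^2$. It follows that

$$
D(s+d)\le\delta+\Lambda^2\beta g(s)\,(\delta+D(s)),\qquad s\in[t_-,t_1].
$$

We use this for $s=t_-,t_+,t_1$ in turn. In the first case the gain is $\Lambda^{-8}$, so $D(s)$ can be absorbed on the left. In the second we use $t_+\le t_-+d$. The results are

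$$
D(t_-+d)\le2\delta,\qquad D(t_1)\le4\Lambda^{12}\delta,\qquad D(t_1+d)\le\Lambda^{15}B\delta.\tag{5.7}
$$

Let $D'$ be the $L^2$ norm of $J^1-J^0$ on $[t_1+d,T_*+2+d]$. Proposition 3(b) on $[t_1,T_*+2]$, together with (5.3), gives

$$
D'\le\beta^{-R/12}\big(\delta+D(t_1+d)+D'\big).
$$

Hence

$$
D'\le\beta^{-R/15}\delta,\tag{5.8}
$$

and (i) follows.

**Return times.** By (2.2), (5.5), (5.7) and (5.8),

$$
|y^1(T_*)-y^0(T_*)|\le\delta+Ce^{-(T_*-t_1)}D(t_1+d)+D'\le\Lambda^{41}\delta.
$$

At time $T_*$ one field equals $R$. By (5.4), the other decreases at speed at least one until it reaches $R$. This proves (ii).

**Laws.** Let $|\psi(x)|\le e^{|x|}$ and $u=t-t_1$. By (5.5), $e^{-u}\le C\Lambda^{25}/B$. Apply (2.3) from time $t_1$ to both solutions.

The first terms, tested against $\psi$, differ by $\mathbb E\chi(X^1_{t_1})-\mathbb E\chi(X^0_{t_1})$, with $\chi$ as in (2.5). We bound this in three steps, each using (2.5) and Proposition 1.

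1. Differentiate $\mathbb E_\theta\chi(V_{t_1}+y_\theta(t_1))$ in $\theta$, with initial law $\nu^0$. We have $|\partial_\theta y_\theta(t_1)|\le D(t_1)$. By Proposition 3(a) and the chain rule, the derivative is at most $Ce^{-u}D(t_1)$ in absolute value.
2. Replacing $\nu^0$ by $\nu^1$ costs at most $Ce^{-u}\delta$.
3. Restoring the shift $he^{-t_1}$ costs at most $Ce^{-u}|h|$.

By (5.7), the total is at most $C\Lambda^{37}\delta/B$.

In the integral terms we have $e^{-(t-r)}y^i(r)\le y^i(t)\le3R$. By (2.4) and Lemma 6, their difference has norm at most

$$
C\Lambda e^{3R}\Big(\|N^1-N^0\|_{L^2[t_1,t]}+\beta^{1-R/10}\sup_{[t_1,t]}|y^1-y^0|\Big).
$$

By (5.8) and (i), this is at most $\beta^{-R/20}\delta$. Finally, (5.8) controls the inputs on $[t,t+1+d]$. This proves (iii). $\square$

### 5.5. Proof of Theorem 4

Some solution becomes quiet. Indeed, take $p_0=\delta_{V_R}$, the history $N\equiv1$ and $y(0)=0$. Then $y(d)\ge\beta/\Lambda$, and Lemma 6 applies with $t_0=\log\Lambda$.

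For a solution that is quiet at a time $s_0$, Lemma 7 defines successive returns $s_{n+1}=s_n+T_n$. They satisfy $y(s_n)=R$ for $n\ge1$.

**Time shifts.** For $n\ge1$ and $|\eta|\le1/(2R)$, let $\omega_n(\eta)$ be the distance between this solution at time $s_n$ and the same solution at time $s_n+\eta$. By Lemma 7, $\omega_n\le\varepsilon$.

Apply Lemma 8 to the solution restarted at these two times. The field is at least $\Lambda^7$ at both $s_n+t_1$ and $s_n+\eta+t_1$. The two restarts therefore return at the same absolute time, so their return times are $T_n$ and $T_n-\eta$. Part (iii) with $t=T_n$ gives

$$
\omega_{n+1}(\eta)\le\varepsilon\big(\omega_n(\eta)+2R|\eta|\big).
$$

Consequently,

$$
\omega_n(\eta)\le\varepsilon^n+4R\varepsilon|\eta|.\tag{5.9}
$$

**Contraction.** Take a second solution with returns $s_n'$, and mark its quantities with a prime. Put $\delta_n=\operatorname{dist}(s_n,s_n')$. For $n\ge1$ we have $\delta_n\le\varepsilon$, so Lemma 8(ii) gives

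$$
|T_n-T_n'|\le\Lambda^{41}\delta_n\le1/(2R).
$$

By Lemma 8(iii) at $t=T_n$ and the triangle inequality,

$$
\delta_{n+1}\le\varepsilon\delta_n+\omega'_{n+1}(T_n-T_n')\le\varepsilon(1+4\Lambda^{43})\,\delta_n+\varepsilon^{n+1}.\tag{5.10}
$$

Put $\kappa=B^{-2/3}$. Since $B\ge\Lambda^{400}$, we have $\varepsilon(1+4\Lambda^{43})\le\kappa/2$. Induction gives $\delta_n\le\kappa^n$.

**The periodic solution.** Let the second solution be the first one, started one cycle later. By the above and Lemma 8, the following limits exist:

- $q_{s_n}\to q^*$ in the norm $\|\cdot\|$;
- $T_n\to T^*$;
- $J(s_n+\cdot)\to J^*$ in $L^2[0,T^*+1+d]$.

Run (2.1) with the input $J^*$, with $y(0)=R$ and with $X_0\sim q^*$. By Propositions 1 and 3(a), its laws and firing measure are the limits of those of the solution restarted at $s_n$. In particular, $\beta N^*(t)=J^*(t+d)$ on $[0,T^*]$.

By (5.9), $\omega_{n+1}(T^*-T_n)\to0$. Also $y(s_n+T^*)\to R$. Hence at time $T^*$ the limiting process has field $R$ and law $q^*$, and $J^*(T^*+\cdot)=J^*$ on $[0,d]$. Its periodic extension is therefore a solution. It is classical by Section 6.4.

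This solution is quiet at time $0$, and $y^*\ge R$ on $[t_1,T^*]$. By (5.4), the field falls below $R$ immediately after a return. So its return time is exactly $T^*$.

**Properties.** We have $y^*(t_-)<R$, whereas $y^*\ge R$ on an interval of length $T^*-t_1>T^*/2$. Every period of $N^*$ is a period of $y^*$. Thus the solution is non-constant and $T^*$ is its minimal period. Part (a) follows from (5.5) and (5.1).

The upper bounds in (b) follow from (5.2) and Lemma 6, applied on $[1,T^*+1]$. The lower bounds follow from (5.6) at $t=t_-+d$, together with (5.1).

For (c), let $s\to-\infty$ in (2.3), and use the bound $\|H_u(z)\|_{L^1}\le Ce^{-u}$, which is uniform in $z$. $\square$

### 5.6. Proof of Theorem 5

For the periodic solution, $\omega_n=\omega^*$ does not depend on $n$. So (5.9) gives $\omega^*(\eta)\le4R\varepsilon|\eta|$.

Consider a solution that is quiet at a time $s_0$, with $y(s_0)=R$. Let $\delta_n$ be its distance at time $s_n$ from the periodic solution at time $nT^*$, and assume $\delta_0\le\varepsilon$. The last term of (5.10) is now absent, so

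$$
\delta_n\le\kappa^n\delta_0,\qquad |T_n-T^*|\le\Lambda^{41}\kappa^n\delta_0.
$$

Therefore $\varphi=\lim_n(s_n-nT^*)$ exists. The numbers $\eta_n=s_n-nT^*-\varphi$ satisfy

$$
|\eta_n|\le2\Lambda^{41}\kappa^n\delta_0\le1/(2R).
$$

Apply Lemma 8 to this solution restarted at $s_n$ and to the periodic solution restarted at $s_n-\varphi=nT^*+\eta_n$. The quantity $\delta$ in that lemma is at most

$$
\delta_n+\omega^*(\eta_n)+2R|\eta_n|\le C_\beta\kappa^n\delta_0.
$$

By Lemma 8(i) and Proposition 3(a), the left side of (4.2) is at most $C_\beta\kappa^n\delta_0$ for $t\in[s_n,s_{n+1}]$. By (5.5), $T_n\le\frac43\log B$, so $\kappa^n\le e^{-(s_n-s_0)/2}$. This proves (4.2) for $t\ge s_0$, with constant $C_\beta\delta_0e^{s_0/2}$.

For (c), take $s_0=0$ and $y(0)=R$. Then $\delta_0\le(e^R+\beta)\delta$, and the solution is quiet at time $0$ if $\delta$ is small. The claim follows.

For (a) and (b), it suffices to verify the hypotheses of Lemma 6. The solution then becomes quiet, and by Lemma 7 its next return can serve as $s_0$. In both cases we take $y(0)=0$.

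In (a), Proposition 1 gives $\|q_s\|\le C$ and $y(s)\le C\beta$ for all large $s$. We also have $y(t+1+d)\ge e^{-1}\beta\int_t^{t+1}N$. So there are arbitrarily large $s$ with $y(s)\ge\Lambda^8$. Restart at such a time and take $t_0=\log\Lambda$. The uniqueness claim follows because a periodic solution that satisfies (4.2) for large $t$ is a time shift of $(p^*,N^*)$.

In (b), there are two cases. Either the history has positive mass, or $J=0$ on $[0,d]$, in which case $M(d)>0$ does not depend on $\beta$. In both cases $y(2d)\ge c_0\beta$, where $c_0>0$ does not depend on $\beta$. For large $\beta$ we get $\|q_0\|\le\beta$ and $\Lambda^7\le y(\log\Lambda)\le\beta^3$. $\square$

## 6. Appendix

### 6.1. Proof of Proposition 1

After a spike, $V$ stays below the process that starts from $V_R$ with the same noise and no input. Conditionally on the past, each interspike interval therefore dominates the time $\tau>0$ which that process needs to reach $V_F$. For $|I|\le1$ and $a>0$,

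$$
\mathbb P(n_I>j)\le e^a\,(\mathbb Ee^{-a\tau})^j.
$$

Since $\mathbb Ee^{-a\tau}\to0$ as $a\to\infty$, the first claim follows.

Next, with $Z$ standard Gaussian,

$$
X_t=e^{-t}X_0+\sigma_tZ-\Delta\sum_{\tau_j\le t}e^{-(t-\tau_j)}.
$$

The sum is at most $\sum_{i\ge0}e^{-i}n_{(t-i-1,t-i]}$. By Jensen's inequality and the first claim, its exponential moments are bounded. The Cauchy–Schwarz inequality gives the second claim, and Jensen's inequality gives the third. $\square$

### 6.2. Proof of Proposition 2

**First passage.** We use the classical comparison with a straight boundary; see [13]. Start $X$ from $x<z(s)$ at time $s$, and write $u=t-s$ and $r=e^{2u}-1$. Until the first spike, $e^uX_t$ is a standard Brownian motion in the clock $r$. The boundary becomes $w(r)=e^uz(t)$, and

$$
w'(r)=\tfrac12e^{-u}(V_F+J(t))\ge-\tfrac12|V_F|.
$$

Let $\ell$ be the line through $(r_0,w(r_0))$ with slope $-|V_F|/2$. It lies above $w$ before $r_0$ and below $w$ after $r_0$. A first passage through $w$ during $(r_0,r_0+\eta]$ thus forces a first passage through $\ell$ during the same interval.

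The passage time through $w$ has no atoms. The passage time through $\ell$ has, at $r_0$, the Bachelier–Lévy density

$$
\frac{\ell(0)-x}{\sqrt{2\pi}\,r_0^{3/2}}\exp\Big(-\frac{(w(r_0)-x)^2}{2r_0}\Big).
$$

This bounds the upper right derivative of the first distribution function. Hence the first spike has a density $f(s,x;t)$. Summing over successive spikes shows that $M$ is absolutely continuous. With $m=z(t)-e^{-u}x$ and $\sigma=\sigma_u$, for $u\le1$ we obtain

$$
f(s,x;t)\le C(|m|+\sigma^2)\,\sigma^{-3}e^{-m^2/(2\sigma^2)}.\tag{6.1}
$$

We claim that if $\lambda\ge1$, $u\le1$, and either $u\ge1/2$ or $x=z(s)-\Delta$, then the right side of (6.1) is at most

$$
C\lambda^2\exp(-\lambda m+\lambda^2\sigma^2/2).\tag{6.2}
$$

Put $\tilde m=m-\lambda\sigma^2$. After completing the square, it suffices to show that

$$
Q=(|\tilde m|+2\lambda\sigma^2)\,\sigma^{-3}e^{-\tilde m^2/(2\sigma^2)}\le C\lambda^2.
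$$

Fix a small constant $c>0$.

- If $\lambda\sigma^2\ge c$, which includes the case $u\ge1/2$, then $Q\le C(\sigma^{-2}+\lambda\sigma^{-1})\le C\lambda^2$.
- Otherwise $x=z(s)-\Delta$. The monotonicity of $e^ty$ gives $m\ge\Delta/e-|V_F|\sigma^2$. So $\tilde m\ge\Delta/3$ for small $c$, and $Q\le C$.

**Resets.** Fix $t\ge1$ and choose $s\in\frac12\mathbb N_0$ with $\frac12<t-s\le1$. For $r\le t$, let

$$
Y_r=\exp\Big(\lambda\big(e^{-(t-r)}X_r-z(t)\big)+\tfrac12\lambda^2\sigma_{t-r}^2\Big).
$$

Decomposing according to the preceding spike and using (6.2), we get

$$
N_x(t)\le C\lambda^2\,\mathbb E_x\Big[Y_s+\sum_{s<\tau_j<t}Y_{\tau_j}\Big].
$$

The positive process $Y$ is a local martingale between spikes, and it jumps only downwards. At a spike in $(s,t)$ it drops by at least $(e^{\Delta/e}-1)Y_{\tau_j}$. Hence the expectation above is at most $C\,\mathbb E_xY_s\le CY_0$. For $\lambda\le e^t$ we have $Y_0\le e^{|x|}\exp(\lambda^2/2-\lambda z(t))$. $\square$

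### 6.3. Proof of Proposition 3

Changing $\theta$ is a Cameron–Martin shift of the path that drives (2.1). Thus

$$
\partial_\theta\mathbb E_\theta F=\mathbb E_\theta[F\xi],\qquad \xi=-\frac1{\sqrt2}\int_0^t(J^1-J^0)\,dW.
$$

The variable $\xi$ is centered Gaussian with variance $D(t)^2/2$. This proves (a).

For (b), changing the initial law with the input fixed changes the rate on $I$ by at most $\bar N\|\nu^1-\nu^0\|$. So we may keep the initial law equal to $\nu^0$. For bounded $\psi$ supported in $I$, take $F=\sum_j\psi(\tau_j)$. By the Cauchy–Schwarz inequality,

$$
\Big|\partial_\theta\int\psi N_\theta\Big|\le\Big(\int\psi^2N_\theta\Big)^{1/2}\big(\mathbb E_\theta[n_I\xi^2]\big)^{1/2}.
$$

The first factor is at most $(\|\nu^0\|\bar N)^{1/2}\|\psi\|_{L^2}$. For the second, Hölder's inequality, Proposition 1 and the bound $\|\xi\|_{L^{2k}}\le C\sqrt k\,D(t)$ give

$$
\mathbb E_\theta[n_I\xi^2]\le(\mathbb E_\theta n_I)^{1-2/k}\big(\mathbb E_\theta[n_I|\xi|^k]\big)^{2/k}\le Ck\|\nu^0\|(1+|I|)\,\bar N^{1-2/k}D(t)^2.
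$$

Integrate in $\theta$ and take the supremum over $\|\psi\|_{L^2}\le1$. $\square$

### 6.4. Periodic solutions are classical

Extend $p_t$ by zero above $V_F$. By Itô's formula, in the sense of distributions on the whole line,

$$
\partial_tp-\partial_v[(v+J)p]-\partial_v^2p=N\,(\delta_{V_R}-\delta_{V_F}).\tag{6.3}
$$

For a periodic solution, $N$ is bounded by Proposition 2. Formula (2.3) then shows that $p$ is jointly continuous, so $p_t(V_F)=0$.

Near $V_F$, the density $p$ thus solves a linear parabolic equation with bounded coefficients and zero Dirichlet data. The local $W^{2,1}_r$ estimates, valid for every $r<\infty$ [12, Chapter IV], show that $\partial_vp$ is Hölder continuous up to the boundary. The jump of $\partial_vp$ at $V_F$ in (6.3) gives $N=-\partial_vp_t(V_F)$.

Hence $N$ and $J$ are Hölder continuous. By the Schauder estimates, $p$ is $C^1$ in $t$ and $C^2$ in $v$ away from $V_R$. At $V_R$ it has the derivative jump prescribed by (1.1). $\square$
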